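\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Critical Charge of a Nucleus of Arbitrary Shape in 2+1 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diving of planar Dirac levels into the lower continuum is analysed rigorously for a small nucleus of arbitrary shape, clusters of point charges included. For $1/2<Z\alpha<3/2$ the critical sizes form, asymptotically, two geometric sequences fixed by one phase, and their ratio does not depend on the shape. An expansion of the critical charge is derived, together with asymptotically sharp bounds over all shapes.
\end{abstract}

\maketitle

\section{Introduction}

The ground state of a planar Dirac electron in the field of a point charge is lost at $Z\alpha=1/2$. Khalilov and Ho \cite{KH} made the potential constant inside a radius $R$ and derived an equation for the critical charge, at which the lowest level reaches $E=-m$. The question has since become relevant to graphene, where supercritical centres are assembled from subcritical ions \cite{Wang}. Such clusters have no rotational symmetry.

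The controlled results known to us concern radial cutoffs \cite{KH,PKC,GGG}. Two equal charges have been treated by approximate matching and by variational methods \cite{GGS,KDME}, and larger clusters were left as an open problem in \cite{GGS}. General charge distributions have been studied rigorously in three dimensions. There Ammari and Qiu \cite{AQ} proved the conjecture of Esteban, Lewin and S\'er\'e \cite{ELS} that a point charge binds most strongly, for total charges up to the point-charge limit. This does not tell us when levels dive at larger charge.

In this paper we treat that regime in the plane, for every compactly supported positive charge distribution whose point charges are individually subcritical. We find the number of dived levels, Eq.~(\ref{count}), the critical sizes, Eq.~(\ref{towers}), and the critical charges, Eq.~(\ref{Zcr}). We also show that the flat cutoff is, to leading order, the least stable of all nuclei with the same maximal potential, Eq.~(\ref{uniform}).

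\section{Motion of an electron in the field of an arbitrary nucleus}

Let the electron move in the plane $x_3=0$, and let $\mu$ be a compactly supported probability measure in $\mathbb R^3$. A nucleus of shape $\mu$ and size $R$ gives the potential energy $-V$, where ($c=\hbar=1$)
\begin{equation}
V(x)=\frac{\nu}{R}\,U\!\left(\frac xR\right),\qquad U(x)=\int\frac{d\mu(y)}{|x-y|},\qquad \nu=Z\alpha .
\end{equation}
We take $\nu\ge1/2$ and assume $\nu\mu(\{y\})<1/2$ for each $y$ in the plane. A uniformly charged unit sphere gives the flat cutoff $U=\min(1,1/r)$. In the representation of \cite{KH},
\begin{equation}
H_D=\begin{pmatrix}m-V&-D^*\\-D&-m-V\end{pmatrix},\qquad D=\partial_1+i\partial_2,\quad D^*=-\partial_1+i\partial_2 .
\end{equation}
A \emph{threshold state} is a nonzero square integrable solution $\psi=(u,v)$ of $H_D\psi=-m\psi$ with $\int V|\psi|^2<\infty$. Measuring lengths in units of $R$ and eliminating $v=-Du/(\nu U)$, we obtain
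\begin{equation}
\mathcal Lu=-\lambda u,\qquad \mathcal L=D^*U^{-1}D-\nu^2U,\qquad\lambda=2\nu mR. \label{eig}
\end{equation}
The quadratic form of $\mathcal L$ is
\begin{equation}
q_\nu(u)=\int\frac{|Du|^2}{U}-\nu^2\|u\|_U^2,\qquad \|u\|_U^2=\int U|u|^2,
\end{equation}
on $\mathcal D=\{u\in L^2:U^{-1/2}Du\in L^2\}$. Compactly supported functions are dense in $\mathcal D$. We put
\[
q=q_{1/2},\qquad \gamma=\sqrt{\nu^2-1/4},\qquad\text{so that}\quad q_\nu=q-\gamma^2\|\cdot\|_U^2 .
\]
The letter $C$ denotes constants that may change from line to line.

\subsection{Decomposition into pairs of centres}

Reducing a general distribution to two centres in confocal coordinates is the strategy of \cite{AQ}. We need a planar version with an exact remainder.

Let $z=x_1+ix_2$ and $W_a=1/|x-a|$. A charge off the plane produces the same potential in the plane as its image under the Poisson kernel. Hence $U=\int W_b\,d\mu_0(b)$, where $\mu_0$ is a probability measure on the plane whose atoms are those of $\mu$ in the plane.

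The operator $D^{-1}$ is convolution with $1/(2\pi z)$. The modulus of this kernel is the kernel of $(-\Delta)^{-1/2}$. By Kato's inequality $W_a\le C(-\Delta)^{1/2}$ \cite{Herbst}, the operators $W_a^{1/2}D^{-1}W_b^{1/2}$ and $U^{1/2}D^{-1}U^{1/2}$ are therefore bounded and given by absolutely convergent integrals. This justifies the limits and changes of integration order below. Since the kernel is odd, it also gives
\begin{equation}
\int(fDg+gDf)=0\qquad\text{for compactly supported }f,g\in\mathcal D. \label{parts}
\end{equation}

Let $d=|a-b|>0$, and let $u=D^{-1}g$ with $g$ smooth and compactly supported away from $b$. Introduce
\[
z=\tfrac12(a+b)+\tfrac12(b-a)\cosh(\xi+i\eta),\qquad h=(z-b)^{1/2}u .
\]
The difference $|\nabla h|^2-|Dh|^2$ is a divergence, and its flux vanishes at $b$ and at infinity. The area element is $|x-a||x-b|\,d\xi\,d\eta$. Thus $W_a|u|^2d^2x=|h|^2d\xi\,d\eta$, and
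\begin{equation}
\tau_{ab}(u)\equiv\int\Big(\frac{|Du|^2}{W_b}-\frac{W_a|u|^2}4\Big)
=2\pi\sum_j\int_0^\infty\Big(|h_j'|^2+(j^2-\tfrac14)|h_j|^2\Big)d\xi\ \ge0. \label{tau}
\end{equation}
Here $h=\sum h_j(\xi)e^{ij\eta}$, and $j$ is a half-integer because $h$ changes sign around each ellipse. This is the mechanism of the Aharonov--Bohm Hardy inequality \cite{LW}. By continuity (\ref{tau}) extends to all $g$ with $\int|g|^2/W_b<\infty$. Polar coordinates give $\tau_{bb}\ge0$.

At $\xi=0$ the function $h$ is odd in $\eta$. Its $|j|=1/2$ part there is therefore $s\sin(\eta/2)$ for some number $s=s_{ab}(u)$. By (\ref{tau}),
\begin{equation}
\iint_{\xi<\xi_0}|h-s\sin(\eta/2)|^2\le C(\xi_0)\,\tau_{ab}(u). \label{near}
\end{equation}
So $u$ is close to a multiple of $\sin\frac\eta2/\sinh\frac{\xi+i\eta}2$. Exchanging $a$ and $b$ replaces this function by a multiple of $\cos\frac\eta2/\cosh\frac{\xi+i\eta}2$. Only the first of the two vanishes on $\eta=0$. They are thus linearly independent on the disc $B$ of radius $d$ about $(a+b)/2$. By (\ref{near}) and scaling, for any second function $\tilde u$ with the roles of $a,b$ exchanged,
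\begin{equation}
|s_{ab}(u)|^2\le C\Big(\tau_{ab}(u)+\tau_{ba}(\tilde u)+\frac1d\int_B|u-\tilde u|^2\Big), \label{amp}
\end{equation}
with $C$ absolute.

Now take a compactly supported $u\in\mathcal D$ and set $u_b=D^{-1}(W_b\,Du/U)$. Then $u=\int u_b\,d\mu_0(b)$, and
\[
\int\frac{|Du|^2}U=\int d\mu_0(b)\int\frac{|Du_b|^2}{W_b},\qquad
\int\|u_b\|_U^2\,d\mu_0=\|u\|_U^2+\int\|u_b-u\|_U^2\,d\mu_0 .
\]
Combining these we find
\begin{equation}
q(u)=\iint\tau_{ab}(u_b)\,d\mu_0(a)\,d\mu_0(b)+\frac14\int\|u_b-u\|_U^2\,d\mu_0(b). \label{key}
\end{equation}
In particular $q\ge0$ for every probability measure $\mu_0$.

Let $p_{ab}$ be the $\mu_0$-measure of the closed disc of radius $d$ about $a$. On $B$ we have $U\ge p_{ab}/3d$. Applying (\ref{amp}) to $u_b$ and $u_a$, and using (\ref{key}), we get
\begin{equation}
\iint_{a\ne b}p_{ab}\,|s_{ab}(u_b)|^2\,d\mu_0\,d\mu_0\le Cq(u), \label{amps}
\end{equation}
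again with $C$ absolute. Since $\mu_0$ is not a point mass, there is a bounded set of pairs, of positive measure, on which $d$ and $p_{ab}$ are bounded below. Write $u=u_b+(u-u_b)$ and integrate (\ref{near}) over this set. For every $\rho$ this gives
\begin{equation}
\int_{r<\rho}|u|^2\le C_\rho\,q(u). \label{local}
\end{equation}

\subsection{The form near the nucleus and far from it}

On a small enough disc about any point, $U\le\theta U'$, where $\theta<1/2\nu$ and $U'$ is the potential of a probability measure. To see this, keep the nearby charge and bound the potential of the rest by that of a small point charge at the centre. Positivity of $q$ for $U'$ gives $\|u\|_U^2\le4\theta^2\int|Du|^2/U$ for $u$ supported in the disc. For real cutoffs with $\sum\chi_i^2=1$,
\begin{equation}
q_\nu(u)=\sum_iq_\nu(\chi_iu)-\sum_i\int|\nabla\chi_i|^2\frac{|u|^2}{U}. \label{IMS}
\end{equation}
Covering the nucleus by finitely many such discs, we obtain
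\begin{equation}
\int\frac{|Du|^2}U+\|u\|_U^2\le C\big(q_\nu(u)+C\|u\|^2\big). \label{Gar}
\end{equation}
Hence $q_\nu$ is closed and defines $\mathcal L$ as a self-adjoint operator. Since $U\in L^{3/2}_{\rm loc}$, we have $\mathcal D\subset W^{1,6/5}_{\rm loc}$, which embeds compactly in $L^2_{\rm loc}$.

By (\ref{parts}), each threshold state gives an eigenfunction of $\mathcal L$. Conversely, test (\ref{eig}) with $\min(1+r,n)\,u$ and let $n\to\infty$. This gives $\int(1+r)|Du|^2/U<\infty$, so $v\in L^2$. Thus threshold states correspond exactly to negative eigenvalues of $\mathcal L$.

Far from the nucleus put $t=\ln r$, $u=r^{-1/2}w(t,\varphi)$ and $P=rU$. Then $P-1$ and its derivatives are $O(e^{-t})$. The operator $A=\frac12-i\partial_\varphi$ has the eigenvalues $j=l+\frac12$, and
\begin{equation}
\mathcal Lu=r^{-3/2}\big[-(\partial_t+A)P^{-1}(\partial_t-A)-\nu^2P\big]w,\qquad \|u\|^2=\iint e^t|w|^2 . \label{cyl}
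\end{equation}
If $w$ vanishes for $t\le T$, with $T$ large, then
\begin{equation}
\Big|q_\nu(u)-\iint\big(|\partial_tw|^2+|Aw|^2-\nu^2|w|^2\big)\Big|\le C\iint e^{-t}\big(|\partial_tw|^2+|Aw|^2\big). \label{tail}
\end{equation}
At $\nu=1/2$, Hardy's inequality $\int|w|^2t^{-2}\le4\int|\partial_tw|^2$ turns this into
\begin{equation}
q(u)\ge(1-CT^2e^{-T})\iint\big(|\partial_tw|^2+|Aw|^2-\tfrac14|w|^2\big). \label{outer}
\end{equation}
Split a general $u$ into an inner and an outer part by (\ref{IMS}), and control the error by (\ref{local}). Applying (\ref{Gar}) to the inner part and (\ref{outer}) to the outer part, we find
\begin{equation}
\int\frac{U|u|^2}{(1+\ln_+r)^2}\le Cq(u). \label{Hardy}
\end{equation}

\subsection{Massless solutions}

Let $1/2\le\nu<3/2$ and fix $0<\kappa<\min(1/2,\sqrt{9/4-\nu^2})$. We determine the solutions of $\mathcal Lu=0$ by the standard method for cylindrical ends \cite{LM}.

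Let $X_\sigma$ have the squared norm $\int(1+r)^{2\sigma}(|Du|^2/U+U|u|^2)$. The form $q_\nu$ makes $\mathcal L$ a bounded map $X_\sigma\to X_{-\sigma}^*$. For $\sigma=\pm\kappa$, the Fourier transform shows that $\mathcal L_0=-\partial_t^2+A^2-\nu^2$ is invertible from $e^{-\sigma t}H^1$ to $e^{-\sigma t}H^{-1}$ on the whole cylinder. Using this far out and (\ref{Gar}) inside, we get
\[
\|u\|_{X_\sigma}\le C\big(\|\mathcal Lu\|_{X^*_{-\sigma}}+\|u\|_{L^2(r<\rho)}\big).
\]
The last term is compact, so the range is closed. Hence $\mathcal LX_\kappa$ is the annihilator of $\mathcal K=\{u\in X_{-\kappa}:\mathcal Lu=0\}$.

For $u\in\mathcal K$, cut $w$ off to large $t$. Applying $\mathcal L_0$ then gives an element of $e^{-\kappa t}H^{-1}$, which we invert with the weight $\sigma=\kappa$. The difference of the two solutions is annihilated by $\mathcal L_0$ and grows no faster than $e^{\kappa|t|}$, so it contains only $j=\pm1/2$. Therefore
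\begin{equation}
w=w_+(t)+w_-(t)e^{-i\varphi}+\tilde w,\qquad w_\pm''+\gamma^2w_\pm=0,\qquad e^{\kappa t}\tilde w\in H^1 . \label{asym}
\end{equation}

The pairs $(w_+,w_-)$ form a four-dimensional space. On it, the sum $\omega$ of the two sesquilinear Wronskians is a nondegenerate form. Let $\hat u$ be a given pair cut off to large $t$. The pair belongs to an element of $\mathcal K$ exactly when $\mathcal L\hat u\in\mathcal LX_\kappa$. By Green's formula, this means that it is $\omega$-orthogonal to the pairs of all elements of $\mathcal K$. The pairs that occur thus form a subspace equal to its own $\omega$-complement, which has dimension two.

We now use the antiunitary symmetry that forbids backscattering of massless Dirac particles \cite{ANS}. The equations $Du=-\nu Uv$, $D^*v=-\nu Uu$ are invariant under $(u,v)\mapsto(\bar v,-\bar u)$. By (\ref{parts}) this map preserves $\mathcal K$.

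On solutions of $f''+\gamma^2f=0$, the operator $S=(\frac12-\partial_t)/\nu$ has inverse $(\frac12+\partial_t)/\nu$ and preserves the Wronskian $\mathcal W$. Write $(w_+,w_-)=(f,Sg)$. Then $v\simeq r^{-1/2}(e^{i\varphi}Sf-g)$, so the symmetry acts as $(f,g)\mapsto(-\bar g,\bar f)$. A nonzero pair that occurs is $\omega$-orthogonal both to its image and to itself:
\[
\mathcal W(f,g)=0,\qquad \mathcal W(\bar f,f)+\mathcal W(\bar g,g)=0 .
\]
The first equation makes $f$ and $g$ multiples of one solution $f_0$. The second allows $f_0$ to be chosen real. A pair and its image are independent, so they span the subspace.

Thus the nucleus does not mix $j=1/2$ with $j=-1/2$ at large distances, whatever its shape. There are solutions $\Phi_+$ and $\Phi_-$ with $w\simeq f_0$ and $w\simeq e^{-i\varphi}Sf_0$, respectively. For $\gamma>0$,
\begin{equation}
f_0=\frac{\sin(\gamma t+\delta)}\gamma,\qquad Sf_0=\frac{\sin(\gamma t+\delta-\beta)}\gamma,\qquad\beta=\arctan2\gamma . \label{phase}
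\end{equation}
This defines a single phase $\delta=\delta(\mu,\nu)$ modulo $\pi$.

At $\nu=1/2$, an element $\Phi\in\mathcal K$ with constant $w_\pm$ must vanish. Indeed, for a fixed cutoff $\chi$ we have $q(\chi(t/n)\Phi)=O(1/n)$, and (\ref{local}) applies. Hence $\dim\mathcal K=2$, and we may normalize
\begin{equation}
f_0=\ln(r/\ell). \label{ell}
\end{equation}
We call $\ell=\ell(\mu)>0$ the effective radius.

To pass to small $\gamma>0$, adjoin to $X_\kappa$ the two cut-off functions with $w=\cos\gamma t$ and $w=e^{-i\varphi}\cos\gamma t$. At $\gamma=0$, $\mathcal L$ maps the enlarged space bijectively onto $X_{-\kappa}^*$. It is injective by the last paragraph, and $\mathcal LX_\kappa$ has codimension two. The map is smooth in $\gamma^2$, so its inverse is too. We use the inverse to correct the cut-off functions $\gamma^{-1}\sin\gamma t$ and $e^{-i\varphi}\gamma^{-1}\sin\gamma t$ to exact solutions. This shows that the remainders $\tilde w$ of $\Phi_\pm$ stay bounded as $\gamma\to0$, and that
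\begin{equation}
\delta=-\gamma\ln\ell+O(\gamma^3). \label{small}
\end{equation}

\section{Critical Charge}

For a radial nucleus in three dimensions, the threshold state is found by matching an interior solution to a Macdonald function \cite{ZP}. The planar matching of \cite{KH} proceeds in the same way. For the flat cutoff it leads to \cite{GGG}
\begin{equation}
Z_{\rm cr}\alpha\simeq\frac12+\frac{\pi^2}{\ln^2(c_0mR)},\qquad
c_0=\exp\Big(2C_E-\frac{2J_0(1/2)}{J_0(1/2)-J_1(1/2)}\Big), \label{GGG}
\end{equation}
where $C_E$ is Euler's constant. Geometric sequences of levels are also familiar in the radial massless problem \cite{OA}.

For general $\mu$, let $-\lambda_1\le-\lambda_2\le\dots<0$ be the eigenvalues of $\mathcal L$. The critical sizes are $R_k=\lambda_k/2\nu m$. Following the min--max description of Dirac levels \cite{DES}, we call $N=\#\{k:R_k>R\}$ the number of dived levels. The form $\nu^{-2}(q_\nu+2\nu mR\|\cdot\|^2)$ decreases strictly with $\nu$, so $R_k$ increases with $\nu$. The equation $R_k=R$ defines the $k$th critical charge $Z_k$, and $Z_{\rm cr}=Z_1$. We write $\Lambda=\ln(1/\lambda)$.

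\subsection{Number of dived levels}

The number $N$ is the maximal dimension of a subspace on which $q_\nu+\lambda\|\cdot\|^2$ is negative. For a lower bound we use functions supported in $t>T$. For an upper bound we split by (\ref{IMS}). The inner part contributes $O(1)$, by (\ref{Gar}) and compactness. By (\ref{tail}), the outer part is bounded on both sides by sums of the radial forms
\[
\int_T^\infty\Big[(1\pm Ce^{-t})\big(|w_j'|^2+j^2|w_j|^2\big)+(\lambda e^t-\nu^2)|w_j|^2\Big]dt,
\]
up to a bounded potential of compact support.

The channels $|j|\ge\nu$ contribute $O(1)$ in total. For $|j|<\nu$ the Pr\"ufer angle advances at the rate $\sqrt{\nu^2-j^2}+O(e^{-t}+\lambda e^t)$ until $t=\Lambda$. Only a bounded number of zeros follow. Sturm's theorem gives the first result.

\emph{For every shape and every admissible $\nu>1/2$, as $R\to0$,}
\begin{equation}
N=\frac1\pi\ln\frac1{mR}\sum_{|j|<\nu}\sqrt{\nu^2-j^2}+O(1),\qquad j\in\mathbb Z+\tfrac12 . \label{count}
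\end{equation}
In particular, the negative spectrum of $\mathcal L$ is discrete.

\subsection{Critical sizes}

Let $1/2<\nu<3/2$. In both channels $j=\pm1/2$, the decaying solution of $(\mathcal L_0+\lambda e^t)k=0$ is
\[
k(t)=-\sqrt{\frac{2\sinh2\pi\gamma}{\pi\gamma}}\;K_{2i\gamma}\big(2\sqrt\lambda\,e^{t/2}\big).
\]
The power series of the Macdonald function gives, for $0\le t\le\Lambda$ and uniformly in $\gamma$,
\begin{equation}
k=\gamma^{-1}\sin\big(\gamma(t+\ln\lambda)-\arg\Gamma(1+2i\gamma)\big)+O(\Lambda\lambda e^t). \label{Mac}
\end{equation}
The error has the same bound after differentiation. Moreover $k,k',k''=O(\Lambda)$ for all $t\ge0$. The main term of (\ref{Mac}) equals $(-1)^nf_0$ or $(-1)^nSf_0$ when $\lambda$ equals, respectively,
\begin{equation}
\lambda_n^+=\exp\frac{\delta+\arg\Gamma(1+2i\gamma)-n\pi}\gamma,\qquad\lambda_n^-=e^{-\beta/\gamma}\lambda_n^+ . \label{model}
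\end{equation}

For such a $\lambda$, define a trial function $u$ as follows. It equals $\Phi_\pm$ for $t<T$. For $t>T+1$ it equals $(-1)^nr^{-1/2}k$, times $e^{-i\varphi}$ in the case of $\Phi_-$. The two pieces are joined by a smooth cutoff. If $T+1<\Lambda$, then $\|u\|^2\ge1/(C\lambda)$. By (\ref{cyl}), (\ref{asym}) and (\ref{Mac}),
\[
\|(\mathcal L+\lambda)u\|^2\le C\Big[\Lambda^2\lambda^2e^T+e^{-T}\big(e^{-2\kappa T}+\Lambda^2\lambda^2e^{2T}\big)+\Lambda^2e^{-3T}\Big].
\]
The three terms come from the mass term inside, the joining region, and the multipole tail outside. We choose $e^T=\lambda^{-1/(1+\kappa)}$. The spectral theorem then gives
\begin{equation}
\operatorname{dist}\big(-\lambda_n^\pm,\operatorname{spec}\mathcal L\big)\le C(\lambda_n^\pm)^{1+\kappa/4}. \label{quasi}
\end{equation}
This bound is uniform as $\gamma\to0$.

Since $0<\beta<\pi/2$, the eigenvalues so obtained are distinct for large $n$. They number $2\gamma\Lambda/\pi+O(1)$ below $-\lambda$. By (\ref{count}), at most finitely many eigenvalues, counted with multiplicity, are left over. This proves the second result.

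\emph{Let $1/2<\nu<3/2$. With finitely many exceptions, each critical size carries exactly one threshold state, and the critical sizes are}
\begin{equation}
R_n^\pm=\frac{\lambda_n^\pm}{2\nu m}\Big(1+O(e^{-n\pi\kappa/4\gamma})\Big). \label{towers}
\end{equation}
\emph{In particular, for every shape,}
\begin{equation}
\frac{R^+_{n+1}}{R^+_n}\to e^{-\pi/\gamma},\qquad\frac{R_n^-}{R_n^+}\to\exp\Big(-\frac{\arctan2\gamma}\gamma\Big). \label{ratios}
\end{equation}

The first ratio expresses the scale invariance of the Coulomb tail. The second rests on the absence of mixing found in Sec.~II\,C.

For the flat cutoff, $\Phi_+\propto J_0(\nu r)$ inside, so $\gamma\cot\delta_{\rm flat}=\frac12-\nu J_1(\nu)/J_0(\nu)$. Any nucleus therefore has, asymptotically, the same critical sizes as a flat cutoff of radius $R\,e^{(\delta_{\rm flat}-\delta)/\gamma}$.

\subsection{Critical charges of a small nucleus}

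We next show that for small $\gamma$ the sequences (\ref{model}), with $\delta$ as in (\ref{small}), begin with the ground state. Fix $n\ge1$ and choose $\lambda$ with $\gamma\Lambda=(n+\frac14)\pi$. By (\ref{quasi}), the values $\lambda_1^\pm,\dots,\lambda_n^\pm$ give $2n$ distinct eigenvalues below $-\lambda$. We must exclude others.

Fix a small $\varepsilon>0$. In (\ref{IMS}) take $\chi_1=\cos\vartheta(t)$ and $\chi_2=\sin\vartheta(t)$, where $\vartheta$ rises from $0$ at $T_1$ to $\pi/2$ at $T_2$. Taking $T_2/T_1$ large, we can make $t|\vartheta'|$ so small that (\ref{Hardy}) bounds the error by $\varepsilon q(u)$. Then
\[
q_\nu(u)+\lambda\|u\|^2\ge\sum_{i=1,2}\Big[\frac{q(\chi_iu)}{1+\varepsilon}-\gamma^2\|\chi_iu\|_U^2+\lambda\|\chi_iu\|^2\Big].
\]
For small $\gamma$ the term $i=1$ is nonnegative by (\ref{Hardy}). For large $T_1$, Eq.~(\ref{outer}) bounds the term $i=2$ from below by
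\[
\iint\Big[(1-2\varepsilon)\big(|\partial_tw|^2+|Aw|^2-\tfrac14|w|^2\big)+\big(\lambda e^t-(1+\varepsilon)\gamma^2\big)|w|^2\Big].
\]
Only $j=\pm1/2$ can contribute negatively, and only in $t<\Lambda$. The Dirichlet--Neumann problem on $(0,\Lambda)$ has the wave numbers $(i-\frac12)\pi/\Lambda$, $i\ge1$. For small $\varepsilon$ each of the two channels thus has at most $n$ negative directions. Hence $N\le2n$, as required.

Now use (\ref{small}), $\beta/\gamma=2+O(\gamma^2)$ and $\arg\Gamma(1+2i\gamma)=-2C_E\gamma+O(\gamma^3)$. We obtain the third result.

\emph{For every shape and fixed $n$, as $\gamma\to0$,}
\begin{equation}
R_{2n-1}=\frac{e^{-2C_E}}{m\ell}\,e^{-n\pi/\gamma}\big(1+O(\gamma^2)\big),\qquad \frac{R_{2n}}{R_{2n-1}}=e^{-2}+O(\gamma^2). \label{Rcr}
\end{equation}
\emph{Consequently, as $R\to0$,}
\begin{equation}
Z_{2n-1}\alpha=\frac12+\frac{n^2\pi^2}{L^2}-\frac{n^4\pi^4}{L^4}+O(L^{-5}),\qquad L=\ln\frac{e^{-2C_E}}{mR\ell}, \label{Zcr}
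\end{equation}
\emph{and $Z_{2n}\alpha$ is given by the same formula with $L-2$ in place of $L$.}

Here (\ref{Zcr}) follows from $n\pi/\gamma=L+O(\gamma^2)$ and $\nu=\frac12+\gamma^2-\gamma^4+O(\gamma^6)$. The gap $(Z_2-Z_1)\alpha\sim4\pi^2/\ln^3(1/mR)$ is thus the same for all nuclei. For the flat cutoff, $e^{2C_E}\ell=c_0$ and we recover (\ref{GGG}). For two equal charges, (\ref{Rcr}) proves the exponent obtained by approximate matching in \cite{GGS}.

\subsection{Dependence on the shape}

Let $x_0$ be the projection of the centre of charge on the plane, and let $\varrho^2=\int|y-x_0|^2d\mu(y)$. Jensen's inequality gives $U\ge(|x-x_0|^2+\varrho^2)^{-1/2}$. Since $q_\nu$ decreases when $U$ increases, every $R_k$ is at least as large as for a single charge at height $\varrho$.

For that charge put $r=\varrho\sinh\zeta$. The radial massless equation becomes $u_{\zeta\zeta}+\coth\zeta\,u_\zeta+\nu^2u=0$. At $\nu=1/2$ its regular solution is the Legendre function $P_{-1/2}(\cosh\zeta)$, which is asymptotically proportional to $r^{-1/2}\ln(8r/\varrho)$. With (\ref{Rcr}) this yields
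\begin{equation}
\ell(\mu)\le\varrho/8, \label{rms}
\end{equation}
with equality for a single charge above the plane.

A bound in the other direction must be uniform in $\mu$, so it cannot come from (\ref{Zcr}). We return to (\ref{key}). Assume $U\le1$ and $\Lambda$ large. From here on all constants are absolute. Put
\[
\theta=\Lambda^{-1/3},\qquad\rho=\theta/\lambda,\qquad F=q(u)+\frac\lambda2\|u\|^2,\qquad I=\int d\mu_0(a)\int_{|x-a|<\rho}W_a|u|^2 .
\]
Suppose $\gamma^2\le\theta/2$. Then $\gamma^2W_a\le\lambda/2$ for $|x-a|\ge\rho$, and so
\begin{equation}
q_\nu(u)+\lambda\|u\|^2\ge F-\gamma^2I. \label{FI}
\end{equation}

Call a pair $(a,b)$ good if $p_{ab}\ge\theta$. For each $a$, the remaining $b$ have measure at most $\theta$. Since $p_{ab}\le d\,U(a)\le d$, a good pair has $d\ge\theta$. The disc $|x-a|<\rho$ therefore lies in the region $\xi<\xi_1$, where
\[
\xi_1=\ln(2+4\rho/d)\le\Lambda+2 .
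\]
Let $h$ be the function of Sec.~II\,A associated with $u_b$.

Suppose first that $d<\rho$. On the shell $\xi_1<\xi<\xi_1+1$ we have $\rho\le|x-a|\le9\rho$, and hence $U\ge\theta/10\rho=\lambda/10$. The quantity $M_{ab}=\iint_{\rm shell}|h|^2$ thus satisfies
\begin{equation}
\theta M_{ab}\le\lambda\int_{\rm shell}|u_b|^2\le2\lambda\|u\|^2+20\|u_b-u\|_U^2 . \label{shell}
\end{equation}
Choose $\xi_2$ in the shell with $\int|h(\xi_2,\eta)|^2d\eta\le M_{ab}$. From $h_{\pm1/2}$ subtract the linear functions with the same values at $0$ and $\xi_2$. This lowers $\int_0^{\xi_2}|h_{\pm1/2}'|^2$, and the Dirichlet Poincar\'e inequality applies to what remains. The other modes are controlled directly by (\ref{tau}). We obtain
\begin{equation}
\Big(\int_{|x-a|<\rho}W_a|u_b|^2\Big)^{1/2}\le\frac{\Lambda+3}\pi\,\tau_{ab}(u_b)^{1/2}+C\sqrt\Lambda\,\big(|s_{ab}(u_b)|+M_{ab}^{1/2}\big). \label{Poin}
\end{equation}
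If $d\ge\rho$, then $\xi_1\le\ln6$, and (\ref{near}) gives (\ref{Poin}) with $M_{ab}=0$.

Take the $L^2(\mu_0\otimes\mu_0)$ norm of (\ref{Poin}) over the good pairs, using (\ref{key}), (\ref{amps}) and (\ref{shell}). By (\ref{key}), replacing $u_b$ by $u$ on the left costs at most $2q(u)^{1/2}$. Therefore
\[
\sqrt{(1-\theta)I}\le\Big(\frac{\Lambda+3}\pi+2+C\sqrt{\Lambda/\theta}\Big)\sqrt F,
\qquad\text{whence}\quad \sqrt I\le\Big(\frac\Lambda\pi+C\Lambda^{2/3}\Big)\sqrt F .
\]
By (\ref{FI}), a threshold state then requires $\gamma(\Lambda/\pi+C\Lambda^{2/3})\ge1$. If instead $\gamma^2>\theta/2$, this inequality holds trivially. For $\nu\le1$ we have $\Lambda=\ln(1/mR)+O(1)$, and the last result follows.

\emph{There is an absolute constant $C$ such that every nucleus with $V\le Z\alpha/R$ satisfies}
\begin{equation}
Z_{\rm cr}\alpha\ge\frac12+\frac{\pi^2}{\ln^2(1/mR)}\Big(1-\frac C{\ln^{1/3}(1/mR)}\Big)\qquad\text{whenever }\ln\frac1{mR}\ge C. \label{uniform}
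\end{equation}

This includes every arrangement of charges at distance at least $R$ from the plane. By (\ref{Zcr}) the flat cutoff attains the constant $\pi^2$, so the constant cannot be raised.

\section{Summary}

We have extended the theory of the critical charge in 2+1 dimensions from radial cutoffs to arbitrary nuclei, with controlled errors. The number of dived levels grows logarithmically as the nucleus shrinks. For $1/2<Z\alpha<3/2$, all but finitely many levels dive one at a time, at sizes that depend asymptotically on the shape through one phase. Near $Z\alpha=1/2$ this phase reduces to an effective radius $\ell\le\varrho/8$, and the first two critical sizes have the limiting ratio $e^{-2}$ for every nucleus. To leading order, no distribution with the same maximal potential becomes critical earlier than the model of Khalilov and Ho.

These results concern one electron in a fixed external field. We have not evaluated $\ell$ in closed form for general clusters. For $Z\alpha\ge3/2$ we have obtained the number of dived levels but not their individual critical sizes.

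\end{document}
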